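\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Linear consensus time controls the nonlinear synchronization\\
of temporal networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study heterogeneous nonlinear agents coupled through a directed temporal network with locally integrable weights. Their global synchronization is shown to be controlled by one quantity of the linear consensus problem on the same network: the time $T$ in which that problem halves every disagreement. Agents in $\R^M$ with one-sided Lipschitz constant below $1/(8(M+1)T)$ synchronize exponentially, up to an error determined by their heterogeneity. No constant depends on the number $N$ of nodes, on the size of the weights or on the switching, and the graph may be disconnected at every instant. Consequently, a family of networks synchronizes nonlinear agents uniformly in its size if and only if its consensus times are bounded. For agents of arbitrary dimension, the factor $M+1$ can be replaced by a multiple of $\log N$, and the underlying contraction estimate is then of optimal order. We also prove that no estimate is uniform in both $M$ and $N$, and that the Laplacian spectrum cannot take the place of $T$. Negative weights, coupling through only some components, and a mean-square version for balanced networks are included.
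\end{abstract}

\section{Introduction}

Contacts between neurons, animals, vehicles or computers are rarely permanent. In many such systems the graph of active contacts is sparse or disconnected at any given moment, and information travels only along paths that unfold in time~\cite{HS}. For the linear consensus problem on such a temporal network there is a well-developed theory~\cite{Mo,HT}, supported by the theory of inhomogeneous Markov chains~\cite{Se}. Much less is known when each node carries its own nonlinear dynamics~\cite{Gh}.

The available criteria are of three kinds. The first kind is local. It comprises the master stability function~\cite{PC} and, for time-dependent coupling, the Hajnal diameter of the linearization~\cite{LAJ}. The second kind replaces the network by its average and needs fast switching~\cite{BBH2,SBR}. The third kind is global and rests on a Lyapunov function or a comparison system, which usually has to decay at each instant~\cite{WC,BBH1}. A global criterion that allows disconnected graphs was obtained by Yang, Meng, Shi, Hong and Johansson~\cite{YMS}. It assumes uniform joint strong connectivity, a dwell time and two-sided bounds on the weights, and the Lipschitz constants it admits are exponentially small in the number of nodes.

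In this work we consider $N\ge2$ agents
\begin{equation}\label{eq:net}
\dot x_i=f_i(t,x_i)+\sum_{k=1}^N a_{ik}(t)(x_k-x_i),\qquad x_i\in\R^M,\quad i=1,\dots,N,
\end{equation}
in the setting of Jard\'on-Kojakhmetov, Kuehn and Longo~\cite{JKL}. The weights are locally integrable, and the agents satisfy a one-sided Lipschitz condition with constant $\alpha$, up to a heterogeneity $\beta$. For nonnegative weights, the criterion of~\cite{JKL} requires
\begin{equation}\label{eq:JKL}
a_{ij}(t)+a_{ji}(t)+\sum_{k\ne i,j}\min\{a_{ik}(t),a_{jk}(t)\}>\alpha
\qquad\text{for all }i\ne j\text{ and almost all }t,
\end{equation}
with a uniform margin. Its constants are insensitive to the size of the network. For $\alpha\ge0$, however, any two nodes must be adjacent or listen to a common node at almost every instant. This excludes even a static path on four nodes.

The minimum over $i\neq j$ of the left-hand side of~\eqref{eq:JKL} is the instantaneous rate at which the linear consensus problem contracts disagreements. It is natural to ask whether contraction over a \emph{finite} time is enough. We prove that it is. Suppose that the linear problem halves every disagreement within time $T$. Then~\eqref{eq:net} synchronizes, up to a constant determined by $\beta$, whenever
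\begin{equation}\label{eq:intro}
\alpha<\frac1{2\Lambda T},\qquad \Lambda=\min\{4(M+1),\,17\log(4N),\,8+64\Delta\},
\end{equation}
where $\Delta$ bounds the integral of the largest in-degree over a time interval of length $T$. The main features of this result are the following.
\begin{itemize}[leftmargin=*]
\item Nothing is assumed about the network beyond the value of $T$. Any bound on the speed of linear consensus, however obtained, becomes a global synchronization theorem.
\item For agents of a given dimension, all constants are independent of $N$. Bounded consensus time is then necessary and sufficient for synchronization that is uniform in the size of the network.
\item Only a one-sided condition is imposed on the agents. With a two-sided Lipschitz bound, variation of constants gives a threshold of order $1/T$ for that bound. This argument does not apply under a one-sided condition, which is the usual hypothesis in the global theory~\cite{WC,DDR}, and which allows cubic nonlinearities, stiffness and arbitrarily fast rotation.
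\item The factor $\Lambda$ reflects a real phenomenon. In high dimension, agents that never increase any distance can almost completely cancel the effect of a network that mixes perfectly. Over one consensus time, the order $\log N$ is exact.
\end{itemize}

Our starting point is the differential inequality for pairwise errors that appears in~\cite{YMS,JKL}. Instead of estimating it pair by pair, we integrate it exactly along two independent random walks. The three bounds in~\eqref{eq:intro} then come from Jung's theorem, from an estimate in the spirit of Carne and Varopoulos~\cite{Ca}, and from the length of the paths of the walks.

The paper is organized as follows. Section~\ref{sec:not} fixes the notation and the assumptions. Section~\ref{sec:sync} proves the main result, Theorem~\ref{thm:main}, and derives the characterization of size-independent synchronization. It also treats coupling through only some components, a question left open in~\cite{JKL}. Section~\ref{sec:bal} gives a mean-square version for balanced networks. Section~\ref{sec:opt} contains the constructions that limit possible improvements.

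\section{Notation, assumptions and preliminary facts}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced matrix norm, $\one$ for the vector of ones, and $\Pi=\one\one^\top/N$. Inequalities between matrices are entrywise, and $\log$ is the natural logarithm. A \emph{network} is a locally integrable function $A=(a_{ik})\colon\R\to\R^{N\times N}$ with zero diagonal. The agents $f_i$ are Carath\'eodory functions, locally Lipschitz in $x$. For $x(t)=(x_1(t),\dots,x_N(t))$ we put
\[
\xi_{ij}(t)=|x_i(t)-x_j(t)|^2,\qquad D(t)=\max_{i,j}|x_i(t)-x_j(t)|.
\]
The assumption on the agents is that of~\cite{JKL}.
\begin{enumerate}[label=\textbf{(H1)},leftmargin=32pt]
\item There are locally integrable functions $\alpha$ and $\beta\ge0$ such that, for almost every $t$ and all $i,j$,
\[
\langle x-y,f_i(t,x)-f_j(t,y)\rangle\le\alpha(t)|x-y|^2+\beta(t),\qquad x,y\in\R^M.
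\]
\end{enumerate}
Identical agents satisfying (H1) with $\alpha=\beta=0$ are called \emph{nonexpansive}. We use (H1) only along the solution under study, and it is convenient to name this property.

\begin{definition}
A locally absolutely continuous function $x$ from an interval to $(\R^M)^N$ is \emph{$(\alpha,\beta)$-admissible} for the network $A$ if the functions $p_i=\dot x_i-\sum_ka_{ik}(x_k-x_i)$ satisfy
\[
\langle x_i-x_j,p_i-p_j\rangle\le\alpha\,\xi_{ij}+\beta\qquad\text{almost everywhere, for all }i,j.
\]
\end{definition}

Every solution of~\eqref{eq:net} under (H1) is admissible. The same is true if (H1) holds only on a set containing the solution. The weights and $\beta$ may themselves depend on the solution. A direct computation shows that
\begin{equation}\label{eq:rescale}
x\text{ is }(\alpha,\beta)\text{-admissible}\iff e^{-\int_s^t\alpha}\,x(t)\text{ is }\big(0,\,e^{-2\int_s^t\alpha}\beta(t)\big)\text{-admissible}.
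\end{equation}

Now let $A\ge0$, and let $L$ be its Laplacian, so that $(Ly)_i=\sum_ka_{ik}(y_i-y_k)$. Denote by $\Phi(t,s)$ the principal matrix solution of the \emph{linear consensus problem} $\dot y=-L(t)y$. For $t\ge s$ it is a stochastic matrix. The Dobrushin coefficient of a stochastic matrix $P$ is
\[
\delta(P)=1-\min_{i,j}\sum_k\min\{P_{ik},P_{jk}\}.
\]
It is the best constant in $\max_{i,j}|(Py)_i-(Py)_j|\le\delta(P)\max_{i,j}|y_i-y_j|$ for $y\in\R^N$. In particular it is submultiplicative~\cite{Se}.

\begin{definition}
A number $T>0$ is a \emph{consensus time} of $A\ge0$ if $\delta(\Phi(s+T,s))\le1/2$ for all $s\in\R$.
\end{definition}

For fixed $t$, let $(Z_r)_{r\le t}$ be the Markov jump process that runs backwards in time from $Z_t=i$ and jumps from $j$ to $k$ at rate $a_{jk}(r)$. We call it the \emph{walk} from $i$ and write $\E_i$ for its expectation. Since $\partial_r\Phi(t,r)=\Phi(t,r)L(r)$, the probability that $Z_r=k$ is $\Phi_{ik}(t,r)$.

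\begin{lemma}\label{lem:comp}
Let $Q$ be a locally integrable matrix function with nonnegative off-diagonal entries, and let $\Psi$ be the principal matrix solution of $\dot y=Qy$. If $X$ is absolutely continuous, $Y$ is integrable and $\dot X\le QX+XQ^\top+Y$ almost everywhere on $[s,t]$, then
\[
X(t)\le\Psi(t,s)X(s)\Psi(t,s)^\top+\int_s^t\Psi(t,r)Y(r)\Psi(t,r)^\top dr.
\]
The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
We have $\Psi(t,r)\ge0$ for $r\le t$. The derivative of $\Psi(t,r)X(r)\Psi(t,r)^\top$ with respect to $r$ is $\Psi(\dot X-QX-XQ^\top)\Psi^\top$, and it remains to integrate.
\end{proof}

\section{Synchronization}\label{sec:sync}

We first estimate the errors over a single interval $[s,t]$. In the next four lemmas, $A\ge0$ and $x$ is $(0,\beta)$-admissible on $[s,t]$. We abbreviate $\Phi=\Phi(t,s)$ and set
\[
B=2\int_s^t\beta(r)\,dr,\qquad e_j=\sum_ka_{jk}\xi_{jk},\qquad R_i=\int_s^t\sum_j\Phi_{ij}(t,r)e_j(r)\,dr.
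\]
Thus $R_i$ is the expected sum of the squared lengths of the jumps of $x_{Z_r}(r)$ along the walk from $i$.

\begin{lemma}\label{lem:xi}
For all $i,j$,
\begin{equation}\label{eq:xi}
\xi_{ij}(t)+R_i+R_j\le\big(\Phi\,\xi(s)\,\Phi^\top\big)_{ij}+B\le D(s)^2+B.
\end{equation}
\end{lemma}
\begin{proof}
Admissibility and the identity $2\langle x_i-x_j,x_k-x_i\rangle=\xi_{kj}-\xi_{ij}-\xi_{ik}$ give
\[
\dot\xi_{ij}\le\sum_ka_{ik}(\xi_{kj}-\xi_{ij})+\sum_ka_{jk}(\xi_{ik}-\xi_{ij})-e_i-e_j+2\beta.
\]
Apply Lemma~\ref{lem:comp} with $Q=-L$, and use $\Phi(t,r)\one=\one$.
\end{proof}

The first way of exploiting~\eqref{eq:xi} uses the dimension. Jung's theorem~\cite{Ju} states that a subset of $\R^M$ of diameter $D$ lies in a ball of radius $D\sqrt{M/(2M+2)}$.

\begin{lemma}\label{lem:jung}
If $\delta(\Phi)\le1/2$, then $D(t)^2\le\big(1-\frac1{4(M+1)}\big)D(s)^2+B$.
\end{lemma}
\begin{proof}
Fix $i,j$, and put $m_k=\min\{\Phi_{ik},\Phi_{jk}\}$ and $q=\sum_km_k\ge1/2$. Let $c$ be the center of a Jung ball for the points $x_k(s)$. The mean squared distance between two independent samples is twice the variance, so
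\[
\sum_{k,l}\frac{m_km_l}{q^2}\,\xi_{kl}(s)\le2\sum_k\frac{m_k}q|x_k(s)-c|^2\le\frac M{M+1}D(s)^2.
\]
Since $\Phi_{ik}\Phi_{jl}\ge m_km_l$, it follows that
\[
D(s)^2-\big(\Phi\xi(s)\Phi^\top\big)_{ij}\ge\sum_{k,l}m_km_l\big(D(s)^2-\xi_{kl}(s)\big)\ge\frac{q^2}{M+1}D(s)^2.
\]
Now use~\eqref{eq:xi}.
\end{proof}

The second way uses the terms $R_i$. For this we need the distances themselves, in a regularized form. For $\ep>0$ and $r\in[s,t]$, let
\[
h_{ij}(r)=\Big(\xi_{ij}(r)+\ep+2\int_r^t\beta\Big)^{1/2},\qquad n_{ij}=\frac{x_i-x_j}{h_{ij}}.
\]
Note that $|n_{ij}|\le1$, that $h_{ij}(t)\ge|x_i(t)-x_j(t)|$, and that $h_{kk}(s)=\sqrt{B+\ep}$.

\begin{lemma}\label{lem:h}
For all $i,j,k$, and almost everywhere on $[s,t]$,
\begin{align}
\dot h_{ij}&\le\sum_la_{il}\langle n_{ij},x_l-x_i\rangle+\sum_la_{jl}\langle n_{ji},x_l-x_j\rangle,\label{eq:h1}\\
h_{kj}&\ge h_{ij}+\langle n_{ij},x_k-x_i\rangle.\label{eq:h2}
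\end{align}
Consequently, $h(t)\le\Phi\,h(s)\,\Phi^\top$.
\end{lemma}
\begin{proof}
We have $h_{ij}\dot h_{ij}=\langle x_i-x_j,\dot x_i-\dot x_j\rangle-\beta$, so admissibility gives~\eqref{eq:h1}. Inequality~\eqref{eq:h2} is the convexity of $z\mapsto(|z|^2+b)^{1/2}$ for $b>0$. Together they yield $\dot h\le-Lh-hL^\top$, and Lemma~\ref{lem:comp} applies.
\end{proof}

The next lemma says that two walks can start far apart and end with overlapping laws only if their jumps have a substantial quadratic cost.

\begin{lemma}\label{lem:cost}
Suppose that $\delta(\Phi)\le1/2$ and $\int_s^t\max_j\sum_ka_{jk}\le\Delta$. Then, for all $i,j$,
\[
|x_i(t)-x_j(t)|\le\sqrt B+\sqrt{K(R_i+R_j)},\qquad K=\min\{8\log(4N),\,32\Delta\}.
\]
\end{lemma}
\begin{proof}
Fix $i,j$, and write $d=|x_i(t)-x_j(t)|$ and $R=R_i+R_j$. Let $m_k$ and $q\ge1/2$ be as in the proof of Lemma~\ref{lem:jung}. For a nonnegative functional $C$ of the walk and for $m_k>0$, put
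\[
C_k=\E_i[C\mid Z_s=k]+\E_j[C\mid Z_s=k].
\]
Sums involving $C_k$ are taken over these $k$. As $m_k\le\Phi_{ik}$ and $m_k\le\Phi_{jk}$, we have
\begin{equation}\label{eq:cond}
\sum_km_kC_k\le\E_iC+\E_jC.
\end{equation}

\emph{The bound in terms of $N$.} We use the inequality
\begin{equation}\label{eq:BT}
e^{u-u^2/2}\le1+u+u^2/2,\qquad u\in\R,
\end{equation}
which underlies the martingale estimates of Bercu and Touati~\cite{BT}. It holds because the function $\log(1+u+u^2/2)-u+u^2/2$ vanishes at $0$, and its derivative $u(1+u/2+u^2/2)/(1+u+u^2/2)$ has the sign of $u$.

Fix $\lambda>0$. Put $\varphi_{kl}=e^{-\lambda h_{kl}}$ and $c_{kl}=\lambda^2\xi_{kl}/2$, and define
\[
Q_{kl}=a_{kl}e^{-c_{kl}}\quad(k\ne l),\qquad Q_{kk}=-\sum_la_{kl}(1+c_{kl}).
\]
For any three indices $k,k',l$, the number $u=-\lambda\langle n_{kk'},x_l-x_k\rangle$ satisfies $u^2/2\le c_{kl}$. By~\eqref{eq:h2} it also satisfies $\varphi_{lk'}\le\varphi_{kk'}e^u$. Hence~\eqref{eq:BT} gives $e^{-c_{kl}}\varphi_{lk'}\le\varphi_{kk'}(1+u+c_{kl})$, that is,
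\[
-\lambda\varphi_{kk'}\langle n_{kk'},x_l-x_k\rangle\ge e^{-c_{kl}}\varphi_{lk'}-(1+c_{kl})\varphi_{kk'}.
\]
Multiplying~\eqref{eq:h1} by $-\lambda\varphi$ and inserting this bound in both sums, we obtain $\dot\varphi\ge Q\varphi+\varphi Q^\top$. Let $\Psi=\Psi(t,s)$ be the principal matrix solution of $\dot y=Qy$. We apply Lemma~\ref{lem:comp}, keep only the diagonal entries of $\varphi(s)$, and let $\ep\to0$. The result is
\begin{equation}\label{eq:meet}
e^{-\lambda d}\ge e^{-\lambda\sqrt B}\sum_k\Psi_{ik}\Psi_{jk}.
\end{equation}
By the Feynman--Kac formula, $\Psi_{ik}=\E_i\big[e^{-C}\,1_{\{Z_s=k\}}\big]$, where
\[
C=\sum_{\text{jumps }l\to l'\text{ at time }r}c_{ll'}(r)+\int_s^t\sum_la_{Z_rl}(r)\,c_{Z_rl}(r)\,dr.
\]
The two terms of $C$ have the same expectation, so $\E_iC=\lambda^2R_i$, and likewise for $j$. Jensen's inequality gives $\Psi_{ik}\Psi_{jk}\ge m_k^2e^{-C_k}$. By the Cauchy--Schwarz inequality, Jensen's inequality for the weights $m_k/q$, and~\eqref{eq:cond},
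\[
\sum_k\Psi_{ik}\Psi_{jk}\ge\frac1N\Big(\sum_km_ke^{-C_k/2}\Big)^2\ge\frac{q^2}N\,e^{-\lambda^2R/q}\ge\frac{e^{-2\lambda^2R}}{4N}.
\]
With~\eqref{eq:meet}, this yields $d-\sqrt B\le\lambda^{-1}\log(4N)+2\lambda R$. The infimum of the right-hand side over $\lambda>0$ is $\sqrt{8R\log(4N)}$.

\emph{The bound in terms of $\Delta$.} Put $g_k=\sum_la_{kl}|x_l-x_k|$, and consider now the functional
\[
C=\sum_{\text{jumps }l\to l'\text{ at time }r}|x_{l'}(r)-x_l(r)|+\int_s^tg_{Z_r}(r)\,dr.
\]
By~\eqref{eq:h1} we have $\dot h_{kl}\le g_k+g_l$, and $|h_{k'l}-h_{kl}|\le|x_{k'}-x_k|$. Follow $h$ along a path from $i$ and a path from $j$ that end at the same node at time $s$. Letting $\ep\to0$, we see that $d-\sqrt B$ is at most the sum of the values of $C$ on the two paths. Therefore $d-\sqrt B\le C_k$ whenever $m_k>0$. Since $g_k^2\le e_k\sum_la_{kl}$, the Cauchy--Schwarz inequality gives
\[
\E_iC=2\int_s^t\sum_k\Phi_{ik}(t,r)g_k(r)\,dr\le2\sqrt{\Delta R_i}.
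\]
Now~\eqref{eq:cond} implies $q(d-\sqrt B)\le2\sqrt{2\Delta R}$. Hence $d-\sqrt B\le\sqrt{32\Delta R}$.
\end{proof}

\subsection{Synchronization of the entire network}

For $\Delta\in[0,\infty]$, define
\begin{equation}\label{eq:Lambda}
\Lambda=\min\{4(M+1),\,17\log(4N),\,8+64\Delta\}\ge8.
\end{equation}
The preceding lemmas combine into a contraction estimate over one consensus time.

\begin{proposition}\label{prop:window}
Let $A\ge0$, and let $x$ be $(0,\beta)$-admissible on $[s,t]$. If $\delta(\Phi(t,s))\le1/2$ and $\int_s^t\max_j\sum_ka_{jk}\le\Delta$, then
\[
D(t)^2\le\Big(1-\frac1\Lambda\Big)D(s)^2+4\int_s^t\beta(r)\,dr.
\]
\end{proposition}
\begin{proof}
If $\Lambda=4(M+1)$, this follows from Lemma~\ref{lem:jung}. Otherwise $\Lambda\ge1+2K$, with $K$ as in Lemma~\ref{lem:cost}. That lemma and~\eqref{eq:xi} give
\[
\xi_{ij}(t)\le2B+2K(R_i+R_j)\le2B+2K\big(D(s)^2+B-\xi_{ij}(t)\big).
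\]
Hence $\xi_{ij}(t)\le\frac{2K}{1+2K}D(s)^2+2B$ for all $i,j$.
\end{proof}

We can now state the main result. It allows weights of either sign. We write $a^\pm_{ik}=\max\{\pm a_{ik},0\}$ and $A^+=(a^+_{ik})$.

\begin{theorem}\label{thm:main}
Let $A$ be a network such that $A^+$ has consensus time $T$. Put
\[
\nu(t)=\max_i\sum_ka_{ik}^-(t),\qquad \Delta=\sup_{s\in\R}\int_s^{s+T}\max_i\sum_ka^+_{ik}(r)\,dr\in[0,\infty],
\]
and let $\Lambda$ be given by~\eqref{eq:Lambda}. Then every $(\alpha,\beta)$-admissible function, and in particular every solution of~\eqref{eq:net} under {\rm(H1)}, satisfies
\begin{equation}\label{eq:main}
D(t)^2\le\frac54\,\mathcal E(t,s)D(s)^2+5\int_s^t\mathcal E(t,r)\beta(r)\,dr,\qquad s\le t,
\end{equation}
where
\[
\mathcal E(t,s)=\exp\int_s^t\Big(2\alpha(r)+10\nu(r)-\frac1{\Lambda T}\Big)dr.
\]
In particular, suppose that $\alpha+5\nu\le\frac1{2\Lambda T}-\gamma$ and $\beta\le\bar\beta$ for constants $\gamma>0$ and $\bar\beta\ge0$. Then
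\[
D(t)^2\le\frac54\,e^{-2\gamma(t-s)}D(s)^2+\frac{5\bar\beta}{2\gamma},\qquad s\le t.
\]
\end{theorem}
\begin{proof}
Assume first that $A\ge0$ and $\alpha=0$. Let $t_n=t-nT$ and $n_*=\lfloor(t-s)/T\rfloor$. For $0\le n<n_*$, Proposition~\ref{prop:window} gives
\[
D(t_n)^2\le e^{-1/\Lambda}D(t_{n+1})^2+4\int_{t_{n+1}}^{t_n}\beta.
\]
On the remaining interval, \eqref{eq:xi} gives $D(t_{n_*})^2\le D(s)^2+2\int_s^{t_{n_*}}\beta$. Therefore
\[
D(t)^2\le e^{-n_*/\Lambda}D(s)^2+4\int_s^te^{-\lfloor(t-r)/T\rfloor/\Lambda}\beta(r)\,dr.
\]
Since $\lfloor z\rfloor\ge z-1$ and $e^{1/\Lambda}\le e^{1/8}<5/4$, this proves~\eqref{eq:main} in the present case. The case of general $\alpha$ follows from~\eqref{eq:rescale}.

For a signed network, note that $|\sum_ka^-_{ik}(x_k-x_i)|\le\nu D$. Thus $x$ is $(\alpha,\beta+2\nu D^2)$-admissible for $A^+$. By the case already proved, $D^2\le y$ on $[s,t]$, where
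\[
\dot y=\Big(2\alpha-\frac1{\Lambda T}\Big)y+5\beta+10\nu D^2,\qquad y(s)=\frac54D(s)^2.
\]
Replacing $D^2$ by $y$ on the right-hand side and integrating, we obtain~\eqref{eq:main}. The last assertion is a special case.
\end{proof}

\begin{remark}
Let $A\ge0$, and suppose that the left-hand side of~\eqref{eq:JKL} is always at least $\kappa>0$. Then the linear problem contracts disagreements at rate $\kappa$, so $(\log2)/\kappa$ is a consensus time. For nonnegative weights, Theorem~\ref{thm:main} therefore contains the criterion of~\cite{JKL}, up to a factor depending only on $M$ in the allowed range of $\alpha$.
\end{remark}

Since $\Lambda\le4(M+1)$, the sufficient condition of Theorem~\ref{thm:main} turns into a characterization.

\begin{corollary}\label{cor:equiv}
Fix $M\ge1$, and let $\mathcal N$ be a family of networks with nonnegative weights and arbitrary numbers of nodes. The following statements are equivalent.
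\begin{enumerate}[label=\upshape(\alph*)]
\item The networks in $\mathcal N$ have a common consensus time.
\item There are $C,c>0$ with the following property. For every network in $\mathcal N$ and all agents in $\R^M$ that satisfy {\rm(H1)} with $\alpha\le c$ and constant $\beta$, every solution obeys
\[
D(t)^2\le Ce^{-c(t-s)}D(s)^2+C\beta,\qquad s\le t.
\]
\end{enumerate}
Moreover, a single network $A\ge0$ satisfies $D(t)\to0$ for all nonexpansive agents in $\R^M$ and all initial data if and only if its linear consensus problem reaches consensus from all initial data.
\end{corollary}
\begin{proof}
If (a) holds, Theorem~\ref{thm:main} gives (b) with $c=1/(16(M+1)T)$. If (b) holds, the agents $f_i=0$ show that $\delta(\Phi(t,s))^2\le Ce^{-c(t-s)}$, which gives (a). In the last statement, necessity again follows from the choice $f_i=0$. For sufficiency, note that $\delta(\Phi(t,s))\to0$ as $t\to\infty$, for every $s$. Hence there are infinitely many consecutive intervals on which $\delta(\Phi)\le1/2$. On each of them $D^2$ contracts by the factor $1-\frac1{4(M+1)}$, and $D$ is nonincreasing by~\eqref{eq:xi}.
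\end{proof}

\subsection{Coupling through only some components}

Consider identical agents with state $(u_i,v_i)\in\R^M\times\R^{M'}$, of which only $u_i$ is coupled:
\begin{equation}\label{eq:partial}
\dot u_i=F(t,u_i,v_i)+\sum_ka_{ik}(t)(u_k-u_i),\qquad\dot v_i=G(t,u_i,v_i).
\end{equation}
We assume that the uncoupled components are contracting in the following sense.
\begin{enumerate}[label=\textbf{(H2)},leftmargin=32pt]
\item There are $b,g,\kappa>0$ such that, for almost every $t$ and all arguments,
\begin{align*}
\langle u-\tilde u,F(t,u,v)-F(t,\tilde u,\tilde v)\rangle&\le b\big(|u-\tilde u|^2+|v-\tilde v|^2\big),\\
\langle v-\tilde v,G(t,u,v)-G(t,\tilde u,\tilde v)\rangle&\le\kappa\big(g|u-\tilde u|^2-|v-\tilde v|^2\big).
\end{align*}
\end{enumerate}

\begin{corollary}\label{cor:partial}
Assume {\rm(H2)}, and let $A\ge0$ have a consensus time $T$ with $20(M+1)b(1+g)T<1$. Then all components of~\eqref{eq:partial} synchronize globally and exponentially, with constants depending only on $M,b,g,\kappa$ and $T$.
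\end{corollary}
\begin{proof}
Let $U$ and $V$ be the squared diameters of the families $(u_i)$ and $(v_i)$, and put $\omega=1/(4(M+1)T)$. The function $u$ is $(0,b(U+V))$-admissible. By Theorem~\ref{thm:main}, $U\le y$, where $\dot y=-\omega y+5b(U+V)$ and $y(s)=\frac54U(s)$. The function $V$ is a maximum of finitely many absolutely continuous functions, and (H2) gives $\dot V\le2\kappa(gU-V)$ almost everywhere. Hence
\[
\dot y\le-(\omega-5b)y+5bV,\qquad\dot V\le2\kappa g\,y-2\kappa V.
\]
The matrix of this system has nonnegative off-diagonal entries, and it is Hurwitz because $\omega>5b(1+g)$. The claim follows by comparison.
\end{proof}

\begin{example}[FitzHugh--Nagumo neurons coupled through the voltage]
Let $F=u-u^3/3-v+I(t)$ and $G=\epsilon(u+a-cv)$, with $\epsilon,c>0$. Then (H2) holds with $b=3/2$, $g=c^{-2}$ and $\kappa=\epsilon c/2$. The neurons therefore synchronize from all initial data on every network $A\ge0$ that has a consensus time
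\[
T<\frac1{60(1+c^{-2})}.
\]
This condition involves neither the number of neurons, nor the input $I$, nor the time scale $\epsilon$.
\end{example}

\section{On the synchronization of balanced networks}\label{sec:bal}

A network $A\ge0$ is \emph{balanced} if $\sum_ka_{ik}=\sum_ka_{ki}$ almost everywhere, for every $i$. Undirected networks are balanced. The matrices $\Phi(t,s)$ are then doubly stochastic, and $T$ can be replaced by a mean-square relaxation time, which may be smaller by a factor of order $\log N$. For an $N\times N$ matrix $X$, let $\|X\|_2^2=N^{-2}\sum_{i,j}X_{ij}^2$. We write $d_{ij}=|x_i-x_j|$.

The role of Jung's theorem is taken by the fact that the distances in $\R^M$ cannot all be nearly equal. The proof uses the trace bound for the rank, as in~\cite{Al}.

\begin{lemma}\label{lem:rank}
For any $x_1,\dots,x_N\in\R^M$, let $m=N^{-2}\sum_{i,j}d_{ij}$ and $\sigma=\|d-m\one\one^\top\|_2$. Then $m^2\le16(M+2)\sigma^2$.
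\end{lemma}
\begin{proof}
We may assume that $m>0$ and $\sum_ix_i=0$. Put $w_i=m/(m+|x_i|)$. By Jensen's inequality, $N^{-1}\sum_i|x_i|\le m$. The function $r\mapsto m^2/(m+r)^2$ is convex and decreasing, so $\sum_iw_i^2\ge N/4$.

The symmetric matrix $H_{ij}=w_iw_j(m^2-d_{ij}^2)$ has rank at most $M+2$, because $d_{ij}^2=|x_i|^2+|x_j|^2-2\langle x_i,x_j\rangle$. Its trace is at least $m^2N/4$. Moreover $(m+|x_i|)(m+|x_j|)\ge m(m+d_{ij})$, and hence $|H_{ij}|\le m|m-d_{ij}|$. Applying the Cauchy--Schwarz inequality to the eigenvalues of $H$, we get
\[
\frac{m^4N^2}{16}\le(\operatorname{tr}H)^2\le(M+2)\sum_{i,j}H_{ij}^2\le(M+2)m^2N^2\sigma^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bal}
Let $A$ be balanced, and let $\|\Phi(t,s)-\Pi\|\le1/2$ for some $s<t$. Then every $(\alpha,\beta)$-admissible function satisfies
\[
\|d(t)\|_2\le\exp\Big(\int_s^t\alpha-\frac1{44(M+2)}\Big)\|d(s)\|_2+\Big(2\int_s^te^{2\int_r^t\alpha}\beta(r)\,dr\Big)^{1/2}.
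\]
In particular, suppose that $\|\Phi(s+\tau,s)-\Pi\|\le1/2$ for all $s$. Then agents with $\beta=0$ and constant $\alpha<1/(44(M+2)\tau)$ synchronize globally and exponentially.
\end{theorem}
\begin{proof}
By~\eqref{eq:rescale} we may assume that $\alpha=0$. Letting $\ep\to0$ in Lemma~\ref{lem:h} gives
\[
0\le d(t)\le\Phi\,d(s)\,\Phi^\top+\sqrt B\,\one\one^\top.
\]
Write $d(s)=m\one\one^\top+d^\circ$, where $\|d^\circ\|_2=\sigma$ and the entries of $d^\circ$ sum to zero. The map $X\mapsto\Phi X\Phi^\top$ fixes $\one\one^\top$. It preserves the orthogonal complement of $\one\one^\top$ and has norm at most $1/2$ there. Hence
\[
\|\Phi d(s)\Phi^\top\|_2^2\le m^2+\tfrac14\sigma^2=\|d(s)\|_2^2-\tfrac34\sigma^2.
\]
By Lemma~\ref{lem:rank}, $\|d(s)\|_2^2\le(16M+33)\sigma^2$, so $\frac34\sigma^2\ge\|d(s)\|_2^2/(22(M+2))$. This proves the inequality. The last assertion follows by iteration, using~\eqref{eq:xi} and~\eqref{eq:rescale} between the ends of the intervals.
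\end{proof}

For a static connected undirected network one can take $\tau=(\log2)/\lambda_2$, where $\lambda_2$ is the algebraic connectivity. Theorem~\ref{thm:bal} thus recovers the classical condition $\alpha<\lambda_2$~\cite{WC}, up to a factor depending only on $M$. It needs no instantaneous connectivity, as the next example shows.

\begin{example}[One contact at a time]
Let the $N=2^n$ nodes be the vertices of a cube. Activate the edges in each of the $n$ directions in turn, with weight $1$ and for one unit of time, and repeat periodically. At every instant the graph is a perfect matching. The $n$ Laplacians commute, and $\|\Phi(s+n,s)-\Pi\|=e^{-2}$ for every $s$. So all identical agents with $\alpha<1/(44(M+2)n)$ synchronize. On the other hand, the agent $f(x)=\alpha x$ does not synchronize when $\alpha\ge2/n$. For fixed $M$, the threshold is therefore of exact order $1/\log N$. For $n\ge2$, condition~\eqref{eq:JKL} fails for every $\alpha\ge0$.
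\end{example}

\section{Optimality of the estimates}\label{sec:opt}

One might hope that $\Lambda$ could be replaced by an absolute constant, or $1/T$ by the asymptotic rate of linear consensus. We show that neither replacement is possible in Theorem~\ref{thm:main}. The first fails already for undirected networks of nonexpansive agents.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ for which the following statements hold. In both, the network is undirected with nonnegative piecewise constant weights, and the agents are identical, nonexpansive and globally Lipschitz in $x$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For every $n\ge2$ there are a network with $N\le2e^{3n}$ nodes, agents of dimension $M\le Cn^5$, and a solution such that
\[
\delta(\Phi(1,0))\le\tfrac12,\qquad D(0)>0,\qquad D(1)\ge\big(1-\tfrac Cn\big)D(0).
\]
\item For every positive integer $R$ and every $\ep\in(0,1)$ there are a network with consensus time $2$, agents of some finite dimension, and a solution such that $D(R)\ge(1-\ep)D(0)>0$.
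\end{enumerate}
\end{theorem}

By (i), the factor $\Lambda$ in Proposition~\ref{prop:window} cannot be replaced by $o(\log N)$, nor by $o(M^{1/5})$. By (ii), Corollary~\ref{cor:equiv} is false if the dimension is not fixed.

\subsection{From finite configurations to networks}

A \emph{configuration} is a map $X$ from a finite set of nodes to a Euclidean space, and $\|X\|_\infty=\max_i|X(i)|$. A \emph{chain} is a sequence of configurations $X_0,\dots,X_p$ in which each step from $X_{m-1}$ to $X_m$ is of one of two types.
\begin{itemize}[leftmargin=*]
\item In a \emph{contraction}, $|X_m(i)-X_m(j)|\le|X_{m-1}(i)-X_{m-1}(j)|$ for all $i,j$. Its matrix is $P_m=\mathrm{Id}$ and its defect is $0$.
\item An \emph{averaging} is specified by a partition of the nodes. Its matrix $P_m$ replaces each value by the mean over its cell, and its defect is $\|X_m-P_mX_{m-1}\|_\infty$.
\end{itemize}
The \emph{defect} of the chain is the sum of the defects of its steps, and its \emph{matrix} is $P_p\cdots P_1$.

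Every chain can be followed by a system of the form~\eqref{eq:net}. The proof combines the leapfrog motion of Alexander (see~\cite{BC}) with Minty's passage from nonexpansive maps to monotone fields~\cite{Mi}. It uses Kirszbraun's theorem~\cite{Ki}: a $1$-Lipschitz map from a subset of a Euclidean space into that space extends to a $1$-Lipschitz map of the whole space.

\begin{lemma}\label{lem:real}
Consider a chain in $\R^{M_0}$ with defect $\eta$, times $t_0<\dots<t_p$, and $\ep>0$. There are a network and agents in $\R^{2M_0}$, of the kind described in Theorem~\ref{thm:sharp}, and a solution such that
\[
\|\Phi(t_m,t_{m-1})-P_m\|\le\ep\quad\text{for all }m,\qquad D(t_0)=\diam X_0,\qquad D(t_p)\ge\diam X_p-2\eta-\ep.
\]
\end{lemma}
\begin{proof}
Place each configuration in one of the two factors of $\R^{M_0}\times\R^{M_0}$, and change factor at every contraction. We carry out the $m$-th step on $[t_{m-1},t_m]$ by a flow that is nonexpansive for $\|\cdot\|_\infty$. The errors of the steps then add up. It therefore suffices to carry out each step, from its exact initial configuration, with an error that exceeds its defect by an arbitrarily small amount.

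For an averaging, take $f=0$ and give the weight $c$ to every pair of nodes in the same cell. The transition matrix tends to $P_m$ as $c\to\infty$.

For a contraction from $X$ to $Y$, take $A=0$. For small $\mu>0$, consider the curves
\[
\gamma_i(r)=e^{-\mu r}\big(X(i)\cos r,\;Y(i)\sin r\big),\qquad0\le r\le\frac\pi2-\mu.
\]
They start at $(X(i),0)$, and their endpoints tend to $(0,Y(i))$ as $\mu\to0$. The difference $z=\gamma_i-\gamma_j$ satisfies $\langle z,z'\rangle\le-\mu|z|^2$, because $|Y(i)-Y(j)|\le|X(i)-X(j)|$. It also satisfies $|z'|\le C_\mu|z|$, because $\cos r\ge\sin\mu$. Put $\kappa=\mu/C_\mu^2$. For each $r$, the map $\gamma_i(r)\mapsto\gamma_i(r)+\kappa\gamma_i'(r)$ is then well defined and $1$-Lipschitz. Let $g_r$ be a Kirszbraun extension of it, and let $f_r=(g_r-\mathrm{id})/\kappa$. This field is $(2/\kappa)$-Lipschitz and satisfies
\[
\langle x-y,f_r(x)-f_r(y)\rangle\le0,\qquad f_r(\gamma_i(r))=\gamma_i'(r).
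\]
Choose a grid in $r$, and on each of its intervals use the field $f_{\bar r}$ of the left endpoint $\bar r$. The residual $|\gamma_i'(r)-f_{\bar r}(\gamma_i(r))|$ tends to zero uniformly with the mesh. Since the fields are nonexpansive, the solution starting at $\gamma_i(0)$ differs from $\gamma_i$ by at most the integral of the residual. A linear change of time places this motion on $[t_{m-1},t_m]$.
\end{proof}

\subsection{A chain that mixes perfectly and hardly contracts}

The idea is to move two groups of nodes apart by $n$ small averagings. Before each averaging, a contraction aligns the configuration. The averaging then gains an angle of order $1/n$ at a cost of order $1/n^2$.

\begin{lemma}\label{lem:gadget}
Let $n\ge2$ and $\vartheta=\pi/(2n+2)$. There are a set $Z$, whose cardinality is a power of two with $2\le|Z|\le e^{3n}$, and a chain on the nodes $(\sigma,z)\in\{0,1\}\times Z$ with the following properties.
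\begin{enumerate}[label=\upshape(\alph*)]
\item It has $3n+2$ steps, of which $2n$ are contractions. Its matrix is $\Pi$ and its defect is at most $2/n$.
\item All its configurations consist of unit vectors with nonnegative inner products.
\item The first configuration depends only on $z$ and is orthonormal in $z$. The last depends only on $\sigma$, and its two values have inner product $\sin\vartheta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta_m=m\vartheta$. For $1\le m\le n$, let $k_m\ge2$ be the least power of two with $k_m\cos^2\theta_m\ge1$, and let $Z=\prod_{m=1}^n\{1,\dots,k_m\}$. Since $\cos\theta_m\ge(n+1-m)/(n+1)$, we have
\[
|Z|\le2^n\big((n+1)^n/n!\big)^2\le(2e^2)^n\le e^{3n}.
\]
For $0\le m\le n$ and $z\in Z$, write $w=(z_{m+1},\dots,z_n)$. Take orthonormal vectors $F_w,E_w$ indexed by all these tails, and define
\[
X^m(0,z)=F_w,\qquad X^m(1,z)=\cos\theta_m\,F_w+\sin\theta_m\,E_w.
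\]
The configurations $X^0$ and $X^n$ are as required in (c).

We pass from $X^{m-1}$ to $X^m$ in three steps. For each $w=(z_{m+1},\dots,z_n)$, choose unit vectors $G_{w,1},\dots,G_{w,k_m}$ with sum zero and mutual inner products $-1/(k_m-1)$. Choose them orthogonal to all the vectors $F$ and to those chosen for other $w$. Put
\[
Y(0,z)=\cos\vartheta\,F_w+\sin\vartheta\,G_{w,z_m},\qquad Y(1,z)=\cos\theta_m\,F_w+\sin\theta_m\,G_{w,z_m}.
\]
The step from $X^{m-1}$ to $Y$ is a contraction, because all vectors are unit vectors and no inner product decreases. Indeed, there are three cases.
\begin{itemize}[leftmargin=*]
\item For nodes with the same $(z_m,w)$, the inner product is $1$ or $\cos\theta_{m-1}$, both before and after the step.
\item For nodes with different $w$, it is $0$ before and after.
\item For nodes with the same $w$ and different $z_m$, it is $0$ before. Afterwards it is at least $\cos^2\theta_m-\sin^2\theta_m/(k_m-1)\ge0$.
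\end{itemize}
Next, average the nodes with $\sigma=0$ over $z_m$, and leave each node with $\sigma=1$ in a cell of its own. The former move to $\cos\vartheta\,F_w$. So we reach
\[
Y'(0,z)=F_w,\qquad Y'(1,z)=Y(1,z)
\]
with defect $1-\cos\vartheta\le\vartheta^2/2$. Finally, replacing each $G_{w,z_m}$ by $E_w$ decreases no inner product. It is thus a contraction from $Y'$ to $X^m$.

We add two averagings of defect zero: one over $\sigma$ at the beginning, and one over $z$ at the end. The cells of the intermediate averagings lie inside the cells of the last one. The matrix of the chain is therefore the product of the last and the first matrices, which is $\Pi$. The defect is at most $n\vartheta^2/2\le2/n$. Property (b) was checked along the way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The chain of Lemma~\ref{lem:gadget} starts with diameter $\sqrt2$ and ends with diameter at least $\sqrt2(1-\vartheta)$. Its configurations and their averages comprise $e^{O(n)}$ points. By the Johnson--Lindenstrauss lemma~\cite{JL}, any $k$ points of a Euclidean space admit a linear map into dimension $O(\zeta^{-2}\log k)$ that preserves their distances up to factors $1\pm\zeta$. We apply it with $\zeta=n^{-2}$, which gives dimension $M_0=O(n^5)$.

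The map commutes with averaging and increases the defects by a factor of at most $1+\zeta$. The former contractions now expand distances by a factor of at most $\rho=(1+\zeta)/(1-\zeta)$. Divide each configuration by $\rho^j$, where $j\le2n$ is the number of contractions that precede it. This gives a chain in $\R^{M_0}$ with matrix $\Pi$ and defect $O(1/n)$, whose first and last diameters are $\sqrt2+O(1/n)$. Lemma~\ref{lem:real}, applied on $[0,1]$ with small $\ep$, proves (i).

(ii) Fix a positive integer $b$. For each configuration $X$ of Lemma~\ref{lem:gadget}, consider the configuration $X(i_1)\otimes\dots\otimes X(i_b)$ on $(\{0,1\}\times Z)^b$. By property (b), contractions remain contractions. Averagings become averagings over the product partitions, and their defects grow by a factor of at most $b$. The new chain has matrix $\Pi$ and defect at most $2b/n$. It starts from an orthonormal family indexed by $Z^b$. It ends with unit vectors indexed by $\{0,1\}^b$ whose mutual inner products lie in $[0,\vartheta]$. As $n\to\infty$ with $b$ fixed, these vectors lie within $o(1)$ of an orthonormal family. We pass to that family by an averaging with singleton cells.

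Since $|Z|$ is a power of two, we have shown the following. For every $b$ and every $\eta>0$ there are $b'$ and a chain on $\{0,1\}^b\times\{0,1\}^{b'}$, with matrix $\Pi$ and defect at most $\eta$, that leads from an orthonormal family indexed by the second factor to an orthonormal family indexed by the first.

Take $\eta=\ep/(4R)$ and $b_R=1$. For $r=R,\dots,1$, let $b_{r-1}$ be the number $b'$ obtained for $b=b_r$. As the set of nodes, take $\prod_{r=0}^R\{0,1\}^{b_r}$. In round $r$, use the chain on the factors $r$ and $r-1$. Let its configurations be independent of the other factors, and let each of its averagings also average over those factors. Each round then has matrix $\Pi$. Consecutive rounds are joined by an isometry, which is a contraction. The whole chain has defect at most $\ep/4$, and its first and last diameters are $\sqrt2$.

Apply Lemma~\ref{lem:real} with sufficiently high accuracy, carrying out round $r$ on $[r-1,r]$. Outside $[0,R]$, use $f=0$ and the complete graph with unit weights. Then $\delta(\Phi(r,r-1))\le1/2$ for every integer $r$, so $2$ is a consensus time. Moreover $D(R)\ge(1-\ep)D(0)$.
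\end{proof}

\subsection{The spectrum cannot replace the consensus time}

Networks whose nonzero Laplacian eigenvalues are all equal are optimal from the point of view of linear stability~\cite{NM}. Non-normality has been observed to reduce this advantage~\cite{MCGA}. The next example shows that the spectrum gives no size-independent global threshold, even for static networks and scalar agents.

\begin{proposition}\label{prop:spec}
For all large $n$ there is a static network $A\ge0$ with $N=3n$ nodes whose Laplacian has the eigenvalues $0,1,\dots,1$, together with a smooth $f\colon\R\to\R$ with $|f'|\le32(\log n)/n$, such that~\eqref{eq:net} with $f_i=f$ has an equilibrium whose components are pairwise distinct.
\end{proposition}
\begin{proof}
The nodes are the pairs $(m,s)$ with $1\le m\le n$ and $s\in\{-1,0,1\}$. For a function $y$ on the nodes, let $\bar y(m)$ be its mean over $s$. Put $Sy(m,s)=y(m+1,s)$ for $m<n$, and $Sy(n,s)=\bar y(n)$. Let $\eta=8(\log n)/n$, and define
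\[
Py=(1-\eta)Sy+\eta\,\bar y(1)\one+\big(y(1,1)-2y(1,0)+y(1,-1)\big)\,c.
\]
Here $c$ belongs to the space $\mathcal A$ of functions that are affine in $s$, and $|c|\le\eta/6$. Then $P$ is stochastic, and $L=\mathrm{Id}-P$ is the Laplacian of a network with nonnegative weights. Both $S$ and $P$ preserve $\mathcal A$ and the constants. On $\mathcal A/\R\one$ and on $\R^N/\mathcal A$, the matrix $P$ acts as $(1-\eta)S$. This action is nilpotent, since $S^ny$ is constant for every $y$. Hence $L$ has the stated spectrum.

Let $\rho=(1-2\eta)/(1-\eta)$, so that $\rho^{n-1}\le2n^{-8}$ for large $n$. For $\sigma\in[\eta/(48n),\eta/(24n)]$, put
\[
u(m,s)=\rho^{m-1}(s^2-\tfrac23),\qquad v(m,s)=\sigma(3m+s),\qquad x=u+v.
\]
Since $v\in\mathcal A$, the function $Pv$ does not depend on $c$. We may therefore choose $c=\frac12((1-2\eta)v-Pv)\in\mathcal A$, and then $|c|\le\max|v|\le\eta/6$. We have $Pu=(1-2\eta)u\,1_{\{m<n\}}+2c$, and hence
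\[
Lx=2\eta x+(1-2\eta)u\,1_{\{m=n\}}.
\]
Put $g=\eta/(48nN^2)$. For two distinct nodes, the values of $3m+s$ differ by a nonzero integer. So the values of $x$ at these nodes are closer than $g$ only for a set of $\sigma$ of measure at most $2g$. There are fewer than $N^2/2$ pairs, and we can choose $\sigma$ such that all values of $x$ are at least $g$ apart. For large $n$, the map $x_i\mapsto(Lx)_i$ then has Lipschitz constant at most $2\eta+2\rho^{n-1}/g\le3\eta$. It extends to a smooth $f$ with $|f'|\le4\eta$, and $x$ is an equilibrium.
\end{proof}

In this example every synchronous solution is linearly stable in the transverse directions, with exponents at most $-1+o(1)$. Nevertheless, global synchronization fails.

\section{Conclusion and Discussion}

For agents of a fixed dimension, the time that a temporal network needs to synchronize all nonexpansive agents is comparable to the time it needs to reach linear consensus. The constants are the same for all networks. This gives a global criterion for expanding and heterogeneous agents that needs no instantaneous connectivity, dwell time, balance or bound on the weights. The criterion concerns the linear problem over a finite time, and Proposition~\ref{prop:spec} shows that the asymptotic rate of that problem is not a substitute.

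Three questions remain open. First, the optimal dependence of Proposition~\ref{prop:window} on $N$ is logarithmic, but its optimal dependence on $M$ is only known to lie between $M^{1/5}$ and $M$. Second, Theorem~\ref{thm:sharp} concerns finite time intervals. It does not exclude that a threshold $c/T$, with an absolute constant $c$, holds in every dimension if the prefactor in~\eqref{eq:main} is allowed to depend on $N$. Third, we have treated negative weights as a perturbation of the positive ones. A size-independent criterion for networks in which they play an essential role would need a substitute for the walks used here.

\begin{thebibliography}{99}\small
\bibitem{Al} N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput., 18 (2009), pp.~3--15.
\bibitem{BBH2} I.~V. Belykh, V.~N. Belykh, and M.~Hasler, \emph{Blinking model and synchronization in small-world networks with a time-varying coupling}, Phys. D, 195 (2004), pp.~188--206.
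\bibitem{BBH1} V.~N. Belykh, I.~V. Belykh, and M.~Hasler, \emph{Connection graph stability method for synchronized coupled chaotic systems}, Phys. D, 195 (2004), pp.~159--187.
\bibitem{BT} B.~Bercu and A.~Touati, \emph{Exponential inequalities for self-normalized martingales with applications}, Ann. Appl. Probab., 18 (2008), pp.~1848--1869.
\bibitem{BC} K.~Bezdek and R.~Connelly, \emph{Pushing disks apart: the Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math., 553 (2002), pp.~221--236.
\bibitem{Ca} T.~K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math., 109 (1985), pp.~399--405.
\bibitem{DDR} P.~DeLellis, M.~di~Bernardo, and G.~Russo, \emph{On QUAD, Lipschitz, and contracting vector fields for consensus and synchronization of networks}, IEEE Trans. Circuits Syst. I, 58 (2011), pp.~576--583.
\bibitem{Gh} D.~Ghosh, M.~Frasca, A.~Rizzo, S.~Majhi, S.~Rakshit, K.~Alfaro-Bittner, and S.~Boccaletti, \emph{The synchronized dynamics of time-varying networks}, Phys. Rep., 949 (2022), pp.~1--63.
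\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis, \emph{Convergence of type-symmetric and cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control, 58 (2013), pp.~214--218.
\bibitem{HS} P.~Holme and J.~Saram\"aki, \emph{Temporal networks}, Phys. Rep., 519 (2012), pp.~97--125.
\bibitem{JKL} H.~Jard\'on-Kojakhmetov, C.~Kuehn, and I.~P. Longo, \emph{Persistent synchronization of heterogeneous networks with time-dependent linear diffusive coupling}, arXiv:2305.05747 (2023).
\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math., 26 (1984), pp.~189--206.
\bibitem{Ju} H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math., 123 (1901), pp.~241--257.
\bibitem{Ki} M.~D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math., 22 (1934), pp.~77--108.
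\bibitem{LAJ} W.~Lu, F.~M. Atay, and J.~Jost, \emph{Synchronization of discrete-time dynamical networks with time-varying couplings}, SIAM J. Math. Anal., 39 (2008), pp.~1231--1259.
\bibitem{Mi} G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J., 29 (1962), pp.~341--346.
\bibitem{Mo} L.~Moreau, \emph{Stability of continuous-time distributed consensus algorithms}, in Proc. 43rd IEEE Conf. Decision and Control, 2004, pp.~3998--4003.
\bibitem{MCGA} R.~Muolo, T.~Carletti, J.~P. Gleeson, and M.~Asllani, \emph{Synchronization dynamics in non-normal networks: the trade-off for optimality}, Entropy, 23 (2021), 36.
\bibitem{NM} T.~Nishikawa and A.~E. Motter, \emph{Synchronization is optimal in nondiagonalizable networks}, Phys. Rev. E, 73 (2006), 065106.
\bibitem{PC} L.~M. Pecora and T.~L. Carroll, \emph{Master stability functions for synchronized coupled systems}, Phys. Rev. Lett., 80 (1998), pp.~2109--2112.
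\bibitem{Se} E.~Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.
\bibitem{SBR} D.~J. Stilwell, E.~M. Bollt, and D.~G. Roberson, \emph{Sufficient conditions for fast switching synchronization in time-varying network topologies}, SIAM J. Appl. Dyn. Syst., 5 (2006), pp.~140--156.
\bibitem{WC} C.~W. Wu and L.~O. Chua, \emph{Synchronization in an array of linearly coupled dynamical systems}, IEEE Trans. Circuits Syst. I, 42 (1995), pp.~430--447.
\bibitem{YMS} T.~Yang, Z.~Meng, G.~Shi, Y.~Hong, and K.~H. Johansson, \emph{Network synchronization with nonlinear dynamics and switching interactions}, IEEE Trans. Automat. Control, 61 (2016), pp.~3103--3108; extended version arXiv:1401.6541.
\end{thebibliography}

\end{document}
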